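\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{mainresult}{Main result}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\cE}{\mathcal{E}}

\title{Diameter, radius and all eccentricities of median graphs\\ with a polynomial dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg\'e and Habib [2021] computed all eccentricities of an $n$-vertex median graph of dimension $d$ in time $2^{O(d\log d)}n$. The best bounds obtained since then, by Berg\'e, Ducoffe and Habib, are $\tilde{O}(3.5394^d n)$ and $O(n\log^4 n)$. Does a running time linear in $n$ require an exponential dependence on $d$?

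We show that it does not. We give a deterministic algorithm computing all eccentricities in time $O(d^2n)$, and a second one running in time $O(d^{2/3}n\log n)$, which is $O(n\log^{5/3}n)$ on every median graph. We also give a Monte Carlo algorithm computing the diameter in time $O(dn)=O(n\log n)$. Up to a constant factor, this is the number of edges that such a graph can have.
\end{abstract}

\section{Introduction} \label{sec:intro}

The \textit{eccentricity} of a vertex $u$ of a connected graph is the largest distance from $u$ to another vertex. The largest and the smallest eccentricities are the \textit{diameter} and the \textit{radius}. On a graph with $n$ vertices and $m$ edges, one Breadth First Search (BFS) per vertex yields all these values in time $O(nm)$. Even the diameter of a sparse graph cannot be found in time $O(n^{2-\varepsilon})$ unless the Strong Exponential Time Hypothesis fails~\cite{RoWi13}. Faster algorithms therefore rely on the structure of the input, as the classical one for trees does~\cite{Ha73}.

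This paper deals with \textit{median graphs}, in which any three vertices $x,y,z$ admit exactly one vertex lying on a shortest path between each two of them. They include trees, grids and hypercubes. They are the 1-skeletons of CAT(0) cube complexes~\cite{Ch00} and the domains of event structures~\cite{BaCo93}; see~\cite{BaCh08} for a survey. The \textit{dimension} $d$ of a median graph is that of its largest induced hypercube, and we have $m\le dn\le n\log_2 n$. The edges split into matching cutsets with convex sides, called $\Theta$-classes. B\'en\'eteau {\em et al.}~\cite{BeChChVa20} computed these classes, the median set and the Wiener index in time $O(m)$.

Eccentricities have proved harder. The diameter and the radius of squaregraphs can be found in linear time~\cite{ChDrVa02}. Berg\'e and Habib~\cite{BeHa21} asked whether this holds for all median graphs, and computed all eccentricities in time $2^{O(d\log d)}n$. Berg\'e, Ducoffe and Habib~\cite{BeDuHa24} improved this to $\tilde{O}(3.5394^dn)$, where $\tilde{O}$ hides polylogarithmic factors. They also obtained $\tilde{O}(n^{1.6408})$ for all median graphs and $O((d^3+\log n)n)$ for the subclass of simplex graphs. The same authors later reached $O(n\log^4 n)$, also for vertex-weighted graphs~\cite{BeDuHa25}. To our knowledge, these are the best bounds available, for the diameter alone as well. We improve all of them.

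\begin{mainresult}
Let $G$ be a median graph with $n$ vertices and dimension $d\ge 1$.
\begin{enumerate}
\item[(a)] A deterministic combinatorial algorithm computes the diameter, the radius and all eccentricities of $G$ in time $O(d^2n)$.
\item[(b)] A deterministic algorithm computes them in time $O(d^{2/3}n\log n)$, hence in time $O(n\log^{5/3}n)$.
\item[(c)] For $0<\varepsilon\le\frac12$, a randomized algorithm computes the diameter of $G$ with probability at least $1-\varepsilon$ in time $O(dn\log\frac1\varepsilon)$. More generally, it returns a lower bound on each eccentricity, and each of these bounds is exact with probability at least $1-\varepsilon$.
\end{enumerate}
The same bounds hold for eccentricities with additive integer weights on the vertices.
\end{mainresult}

Part~(a) gives the first bound that is linear in $n$ and polynomial in $d$. For constant $\varepsilon$, part~(c) runs in linear time $O(m)$ whenever $m=\Omega(dn)$. We do not obtain $O(m)$ for all median graphs, nor $O(dn)$ for the radius or for all eccentricities at once. We return to these gaps in the conclusion.

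We borrow three ideas from~\cite{BeDuHa24,BeDuHa25}: moving weights to gates, cutting along balanced $\Theta$-classes, and using a vertex $b$ that is farthest from a basepoint. Our starting point is to use \textit{all} the classes separating $b$ from the basepoint. By Dilworth's theorem, they form at most $d$ chains of nested classes, and we process a whole chain in time $O(n)$. If these classes contain many edges, then deleting them is real progress. If they contain few, then the problem reduces to their boundaries, which are small. This gives~(a). For~(b) and~(c), we recurse on a sparse selection of the boundaries only. The pairs of vertices missed by the selection are counted, by M\"obius inversion with polynomials of small degree.

Section~\ref{sec:preliminaries} recalls what we need about median graphs. Section~\ref{sec:chains} develops the operations on chains, and Section~\ref{sec:quadratic} proves~(a). Section~\ref{sec:counting} presents the counting procedure and proves~(b). Section~\ref{sec:diameter} proves~(c). Section~\ref{sec:conclusion} lists the questions left open.

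\section{Preliminaries} \label{sec:preliminaries}

The results of this section are known, or follow at once from known ones.

\subsection{Graphs and distances}

Graphs are finite, simple and connected. We write $d(u,v)$ for the distance between $u$ and $v$. A nonempty set $P\subseteq V$ is \textit{convex} if it contains every shortest path between two of its vertices. It is \textit{gated} if each vertex $u$ has a \textit{gate} $g_P(u)\in P$ such that $d(u,x)=d(u,g_P(u))+d(g_P(u),x)$ for all $x\in P$.

An \textit{instance} is a pair $(G,\omega)$, where $G=(V,E)$ is a median graph and $\omega:V\to\mathbb{Z}$. Its eccentricities are
\[
\ecc_\omega(u)=\max_{v\in V}\ \bigl(d(u,v)+\omega(v)\bigr).
\]
A vertex $v$ attaining the maximum is \textit{farthest for} $u$. The usual eccentricities correspond to $\omega=0$. The maximum of the empty set is $-\infty$.

We work on a word RAM whose words have $w>\log_2 n$ bits and can hold a weight. All the finite weights that we create lie between $\min\omega$ and $\max\omega+n$.

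\subsection{Median graphs}

Two edges are in relation $\Theta$ if they are linked by a sequence of edges in which consecutive ones are opposite in a 4-cycle. The equivalence classes $E_1,\ldots,E_q$ are the \textit{$\Theta$-classes}. We often refer to $E_i$ as the class $i$.

\begin{lemma}[Halfspaces~\cite{BaCh08,BeChChVa20,Mu80}]
Each $E_i$ is a matching, and deleting it leaves two components $H_i'$ and $H_i''$, called halfspaces. The halfspaces are convex, and so is the boundary $\partial H_i''$, made of the $|E_i|$ endpoints of $E_i$ in $H_i''$. Every convex set $P$ is gated and induces a median graph, whose halfspaces are the proper nonempty intersections of $P$ with halfspaces of $G$.
\label{le:halfspaces}
\end{lemma}

\begin{lemma}[Linear-time tools~\cite{BaBa84,BeChChVa20}]
The $\Theta$-classes can be computed in time $O(m)$. So can a median vertex, that is, a vertex minimizing the sum of the distances to all others. It belongs to every halfspace with more than $n/2$ vertices.
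\label{le:linear}
\end{lemma}

We fix a \textit{basepoint} $v_0$, orient every edge away from it, and name the halfspaces so that $v_0\in H_i'$. We write $i\prec j$ if $H_j''\subsetneq H_i''$. The words \textit{chain}, \textit{antichain} and \textit{ideal} (downward closed set) refer to this partial order. We number the classes by nondecreasing distance from $v_0$ to $H_i''$, so that $i\prec j$ implies $i<j$.

\subsection{Signatures and convex sets}

The \textit{signature} of a vertex $u$ is $\sigma(u)=\set{i: u\in H_i''}$.

\begin{lemma}[Signatures~\cite{ArOwSu12,BaCo93}]
The map $\sigma$ is a bijection from $V$ onto the ideals $X$ such that $H_i''\cap H_j''\neq\emptyset$ for all $i,j\in X$. Moreover, $d(u,v)=|\sigma(u)\bigtriangleup\sigma(v)|$.
\label{le:signatures}
\end{lemma}

Thus every ideal contained in a signature is itself a signature. In particular, $\sigma(u)\cap\sigma(v)$ is the signature of a vertex, which we denote by $u\wedge v$. Also, the set $\cE^-(u)$ of the classes of the edges entering $u$ is the set of maximal elements of $\sigma(u)$. These sets are the pairwise orthogonal families of~\cite{BeHa21}.

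\begin{lemma}[Ingoing classes~\cite{BeChChVa20,BeHa21}]
Every antichain contained in a signature equals $\cE^-(u)$ for exactly one vertex $u$. We have $\max_u|\cE^-(u)|=d$, and therefore $m\le dn$.
\label{le:ingoing}
\end{lemma}

A class \textit{crosses} a convex set $P$ if both its halfspaces meet $P$. Let $\cE(P)$ be the set of these classes, and let $r_P=g_P(v_0)$ be the \textit{root} of $P$.

\begin{lemma}[Signature of a gate]
Let $P$ be convex. For every $u\in V$, the signature of $g_P(u)$ is the disjoint union of $\sigma(r_P)$ and $\sigma(u)\cap\cE(P)$. Hence $u\in P$ if and only if $\sigma(u)\setminus\cE(P)=\sigma(r_P)$.
\label{le:gate_signature}
\end{lemma}
\begin{proof}
If $i\in\cE(P)$, the halfspace of $i$ containing $u$ contains a vertex of $P$. By convexity, it contains $g_P(u)$. Taking $u=v_0$ gives $\sigma(r_P)\cap\cE(P)=\emptyset$. Any other class has all of $P$ on the same side as $r_P$.
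\end{proof}

\section{Cutting median graphs along chains} \label{sec:chains}

We first compute gates in time proportional to the number of vertices, rather than edges (Section~\ref{subsec:gates}). We then transfer weights across a whole chain of classes (Section~\ref{subsec:slabs}). Finally, we find a set of at most $d$ chains that controls all eccentricities (Section~\ref{subsec:reference}).

\subsection{Canonical trees and gates} \label{subsec:gates}

Let $P$ be convex and let $u\in P\setminus\set{r_P}$. The largest class $i$ of $\sigma(u)\cap\cE(P)$ is maximal in $\sigma(u)$ for $\prec$. Indeed, a class $j\in\sigma(u)$ with $i\prec j$ would satisfy $j>i$, so it would belong to the ideal $\sigma(r_P)$, which does not contain $i$. Hence $\sigma(u)\setminus\set{i}$ is the signature of a vertex, and this vertex lies in $P$.

\begin{definition}[Canonical tree $T_P$]
The tree $T_P$ spans $P$ and is rooted at $r_P$. The parent of $u$ is the vertex with signature $\sigma(u)\setminus\set{i}$, where $i=\max(\sigma(u)\cap\cE(P))$. The edge between them has label $i$.
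\end{definition}

The labels on the path from $r_P$ to $u$ are the classes of $\sigma(u)\cap\cE(P)$, in increasing order. So $\cE(P)$ is the set of all labels of $T_P$.

We store at each vertex its ingoing edges, sorted by decreasing class. The parent of $u$ in $T_P$ is then the tail of the first edge of the list whose tail lies in $P$. We keep a pointer to this edge. When $P$ is replaced by a convex subset containing $u$, the pointer can only move forward.

The BFS of~\cite{ChLaRa19} computes gates by scanning all edges. Canonical trees let us avoid this.

\begin{lemma}[Gates]
Let $Z\subseteq P$ be convex sets. Given $T_P$ and $T_Z$, we can compute $g_Z(u)$ and $d(u,g_Z(u))$ for all $u\in P$ in time $O(|P|)$.
\label{le:gates}
\end{lemma}
\begin{proof}
We use Lemma~\ref{le:gate_signature} throughout. First, $g_Z(r_P)=r_Z$, and $d(r_P,r_Z)$ is the depth of $r_Z$ in $T_P$. Now let $u$ be the child of $u^-$ with label $i$ in $T_P$.
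\begin{itemize}
\item Suppose $i\notin\cE(Z)$. Then $g_Z(u)=g_Z(u^-)$. The distance to the gate decreases by one if $i\in\sigma(r_Z)$, that is, if $i$ is a label on the path from $r_P$ to $r_Z$. Otherwise it increases by one.
\item Suppose $i\in\cE(Z)$. Then $i$ is the largest class of $\sigma(u)\cap\cE(Z)$, so $g_Z(u)$ is the child of $g_Z(u^-)$ with label $i$ in $T_Z$. The distance to the gate is unchanged.
\end{itemize}
After marking the relevant labels, it only remains to find these children in constant time. We treat the vertices $z$ of $T_Z$ from the root downwards. Each $z$ has a waiting list of vertices known to have gate $z$; initially, $r_P$ waits at $r_Z$. To treat $z$, we write its children in an array indexed by classes, and we explore $T_P$ downwards from the vertices waiting at $z$. We follow the edges whose label is not in $\cE(Z)$. The lower end of an edge with label $i\in\cE(Z)$ joins the waiting list of the child of $z$ with label $i$. Each edge of the two trees is handled $O(1)$ times.
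\end{proof}

\subsection{Slabs} \label{subsec:slabs}

Let $P$ be convex, let $C$ be a chain, and let $i_1\prec\cdots\prec i_t$ be the classes of $C$ crossing $P$. For $0\le j\le t$, the \textit{slab} $P_j$ consists of the vertices of $P$ whose signature contains $i_1,\ldots,i_j$ and none of $i_{j+1},\ldots,i_t$.

The slabs partition $P$, and an edge between two different slabs joins some $P_{j-1}$ to $P_j$ and has class $i_j$. In particular, no slab is empty. The sets $P_j$ and $P_{j-1}\cup P_j$ are intersections of $P$ with halfspaces, so they are convex.

\begin{lemma}[Sweeping a chain]
Given $T_P$ and $\omega:P\to\mathbb{Z}$, we can compute the slabs, their canonical trees, and functions $\alpha_j,\beta_j:P_j\to\mathbb{Z}\cup\set{-\infty}$ such that, for every $u\in P_j$,
\begin{align}
\max_{z\in P_j}\bigl(d(u,z)+\beta_j(z)\bigr)&=\max_{v\in P_0\cup\cdots\cup P_{j-1}}\bigl(d(u,v)+\omega(v)\bigr), \label{eq:beta}\\
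\max_{z\in P_j}\bigl(d(u,z)+\alpha_j(z)\bigr)&=\max_{v\in P_{j+1}\cup\cdots\cup P_t}\bigl(d(u,v)+\omega(v)\bigr). \notag
\end{align}
For $j\ge1$, the function $\beta_j$ is finite exactly on $P\cap\partial H''_{i_j}$. The running time is $O(|P|)$ plus the number of pointer moves.
\label{le:sweep}
\end{lemma}
\begin{proof}
The slab of $u$ is given by the number of labels from $C$ on its path in $T_P$. Advancing the pointers gives the trees $T_{P_j}$. The canonical tree of $P_{j-1}\cup P_j$ gives the vertices of $P_{j-1}$ their parents in $T_{P_{j-1}}$, and the vertices of $P_j$ their parents in $T_P$. So Lemma~\ref{le:gates} yields the gates of $P_{j-1}$ in $P_j$, those of $P_j$ in $P_{j-1}$, and the corresponding distances. Over all $j$, this takes time $O(|P|)$.

Set $\beta_0=-\infty$ and, for $j=1,\ldots,t$,
\[
\beta_j(z)=\max\set{d(x,z)+\max(\omega(x),\beta_{j-1}(x)) : x\in P_{j-1},\ g_{P_j}(x)=z}.
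\]
We prove~\eqref{eq:beta} by induction on $j$, for all $u\in P_j\cup\cdots\cup P_t$. A shortest path from $x\in P_{j-1}$ to such a vertex $u$ meets $P_j$, so
\[
d(x,u)=d(x,g_{P_j}(x))+d(g_{P_j}(x),u).
\]
The left-hand side of~\eqref{eq:beta} is therefore the maximum of $d(u,x)+\max(\omega(x),\beta_{j-1}(x))$ over $x\in P_{j-1}$. The induction hypothesis turns this into the right-hand side.

The gates in $P_j$ of the vertices of $P_{j-1}$ are exactly the vertices of $P_j$ with a neighbor in $P_{j-1}$. They form the set $P\cap\partial H''_{i_j}$. The functions $\alpha_j$ are built symmetrically, from $j=t$ down to $j=0$.
\end{proof}

To \textit{cut $P$ along $C$} is to replace $(G[P],\omega)$ by the instances $(G[P_j],\max(\omega,\alpha_j,\beta_j))$. The sets obtained from $V$ by successive cuts are called \textit{pieces}.

\begin{corollary}
Cuts do not change the eccentricity of any vertex. A sequence of cuts starting from $V$ takes time $O(m+\sum|P|)$, where the sum is over the pieces that are cut.
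\label{co:cut}
\end{corollary}
\begin{proof}
The first claim follows from the two identities of Lemma~\ref{le:sweep}. The pointers make at most $m$ moves in total.
\end{proof}

\subsection{The reference vertex and its chains} \label{subsec:reference}

Let $W(v)=d(v_0,v)+\omega(v)$. The \textit{reference vertex} $b$ is any vertex maximizing $W$, and we set $B=\sigma(b)$. Define
\[
\delta(v)=W(b)-W(v)\ge0 \qquad\text{and}\qquad \lambda(u,v)=\delta(v)+2|\sigma(u\wedge v)|.
\]
By Lemma~\ref{le:signatures},
\begin{equation}
d(u,v)+\omega(v)=|\sigma(u)|+W(b)-\lambda(u,v).
\label{eq:lambda}
\end{equation}
For $S\subseteq B$, we consider the vertices lying behind $u$ with respect to some class of $S$:
\[
\back_S(u)=\max\set{d(u,v)+\omega(v) : S\cap\sigma(u)\not\subseteq\sigma(v)}.
\]

\begin{theorem}
Every vertex $u$ satisfies $\ecc_\omega(u)=\max\set{d(u,b)+\omega(b),\ \back_B(u)}$.
\label{th:reference}
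\end{theorem}
\begin{proof}
If $B\cap\sigma(u)\subseteq\sigma(v)$, then $\lambda(u,v)\ge2|B\cap\sigma(u)|=\lambda(u,b)$. By~\eqref{eq:lambda}, such a vertex $v$ is no better than $b$.
\end{proof}

The antichains of $B$ have at most $d$ elements by Lemma~\ref{le:ingoing}, so $B$ is a union of at most $d$ chains~\cite{Di50}. This is the usual way of embedding an interval in a grid; see for instance~\cite{ArOwSu12}. We need to find the chains quickly.

\begin{lemma}[Chain partition]
A partition of $B$ into at most $d$ chains can be computed in time $O(dn)$.
\label{le:chains}
\end{lemma}
\begin{proof}
Two kinds of information can be read off the graph by Lemma~\ref{le:ingoing}. First, for $j\in B$, take the vertex whose only ingoing edge has class $j$. The tail of this edge has signature $\set{i:i\prec j}$, so its ingoing classes are the lower covers of $j$. There are at most $d$ of them. Second, each incomparable pair of $B$ is the set $\cE^-(u)$ of one vertex $u$. So there are at most $n$ such pairs, and we can list them in time $O(n)$.

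We use Fulkerson's reduction~\cite{Fu56}: minimum chain partitions correspond to maximum matchings in the bipartite graph of the relation $\prec$, where each element is matched to its successor in its chain. We insert the classes of $B$ in increasing order and maintain a minimum partition. It always has at most $d$ chains.

When $j$ is inserted, it suffices to look for one augmenting path starting from $j$. The usual search first explores $j$. \textit{Exploring} a class $x$ \textit{reaches} all classes $i\prec x$. If a reached class is the last of its chain, an augmenting path is found. Otherwise, its successor in its chain must be explored. If the search fails, $j$ starts a new chain.

Let $U_j$ be the set of classes inserted before $j$ and incomparable with it. Exploring $j$ reaches exactly the earlier classes outside $U_j$. We do this step implicitly, by marking $U_j$ and testing the last class of each chain. A class outside $U_j$ is below $j$, so exploring it would reach nothing new. Thus only classes of $U_j$ remain to be explored. We begin with those whose predecessor in their chain exists and is outside $U_j$.

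The reached classes always form an ideal. Exploring $x$ is therefore a depth-first search along lower covers, which stops at classes already reached. Each class of $U_j$ is reached at most once and explored at most once, at cost $O(d)$. So inserting $j$ takes time $O(d(1+|U_j|))$, including the augmentation. Since $|B|<n$ and $\sum_j|U_j|\le n$, the total is $O(dn)$.
\end{proof}

We can now compute $\back_S$ from smaller instances, one for each class of $S$.

\begin{lemma}[Boundary instances]
Let $S\subseteq B$. In time $O(d(n+\sum_{i\in S}|E_i|))$, we can build
\begin{itemize}
\item for each $i\in S$, an instance $(G_i,\omega_i)$ with $G_i=G[\partial H_i'']$,
\item for each $u\in V$, a list of at most $d$ triples $(i,z,p)$ with $i\in S$ and $z\in\partial H_i''$,
\end{itemize}
such that $\back_S(u)$ is the maximum of $p+\ecc_{\omega_i}(z)$ over the list of $u$. Each $G_i$ has a smaller dimension than $G$.
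\label{le:boundary}
\end{lemma}
\begin{proof}
For each chain $C$ of Lemma~\ref{le:chains} separately, apply Lemma~\ref{le:sweep} to $P=V$ and the chain $C\cap S$. A vertex has at most one ingoing edge with class in $C$, so its pointer moves at most once. Each application thus takes time $O(n)$.

Let $j\ge1$, $i=i_j$ and $Z=\partial H_i''$. The set $Z$ consists of the vertices $z$ such that $i$ is maximal in $\sigma(z)$. Hence $Z\subseteq P_j$, and every edge entering $Z$ with a class other than $i$ has its tail in $Z$. It follows that $T_Z$ is the restriction of $T_{P_j}$ to $Z$, and that $G_i$ can be built in time $O(d|E_i|)$. Every vertex of $G_i$ has one ingoing edge fewer than in $G$, so the dimension decreases. We let $\omega_i$ be the restriction of $\beta_j$ to $Z$.

For $u\in P_j$, Lemma~\ref{le:gates} gives $z=g_Z(u)$ and $p=d(u,z)$, and we add $(i,z,p)$ to the list of $u$. Since $\beta_j$ is finite only on $Z$, the left-hand side of~\eqref{eq:beta} equals $p+\ecc_{\omega_i}(z)$. Its right-hand side ranges over the vertices $v$ such that $C\cap S\cap\sigma(u)\not\subseteq\sigma(v)$. For $u\in P_0$, there is no such $v$. Taking the maximum over all chains gives $\back_S(u)$.
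\end{proof}

\section{Computing all eccentricities in time $O(d^2n)$} \label{sec:quadratic}

We now have two ways of reducing an instance. Cutting along $B$ removes the edges of its classes. Passing to the boundaries keeps one vertex for each of these edges. Algorithm~\ref{algo:main} chooses between them by counting the edges.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{an instance $(G,\omega)$ with $n$ vertices}
\KwOut{$\ecc_\omega(u)$ for every vertex $u$}
Choose any basepoint. Compute the $\Theta$-classes, $b$, $B$ and the chains $C_1,\ldots,C_k$ of Lemma~\ref{le:chains}\;
\eIf{$\sum_{i\in B}|E_i|\ge n/2$}{
  Start with the single piece $V$. For $c=1,\ldots,k$, cut every current piece along $C_c$\;
  Solve the resulting instances recursively and return their eccentricities\;
}{
  Build the boundary instances of Lemma~\ref{le:boundary} for $S=B$ and solve them recursively\;
  Run a BFS from $b$ and return $\max\set{d(u,b)+\omega(b),\back_B(u)}$ for every $u$\;
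}
\caption{The computation of all eccentricities}
\label{algo:main}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{algo:main} computes all eccentricities of an instance in time $O(d^2n)$.
\label{th:quadratic}
\end{theorem}
\begin{proof}
The first branch is correct by Corollary~\ref{co:cut}, and the second one by Theorem~\ref{th:reference} and Lemma~\ref{le:boundary}. A single vertex falls in the second branch and causes no recursive call.

Let $d$ be the dimension of the input graph; it bounds the dimension of every instance met. Consider a call on a graph with $N$ vertices and $M$ edges. Outside its recursive calls, it takes time $O(dN)$. In particular, each of the $k\le d$ rounds of cuts acts on a partition of the $N$ vertices.

Give this call the potential $\Phi=M+(d+1)N$. We claim that the potentials of its recursive calls add up to at most $\Phi-N/2$.
\begin{itemize}
\item In the first branch, the pieces partition the vertices and contain no edge of a class of $B$. So they have at most $M-N/2$ edges in total.
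\item In the second branch, the boundaries have fewer than $N/2$ vertices in total, hence at most $dN/2$ edges. Their total potential is at most $(2d+1)N/2\le\Phi-N/2$.
\end{itemize}
By induction, the sum of $N$ over all calls is at most $2(m+(d+1)n)=O(dn)$. The running time is therefore $O(d^2n)$.
\end{proof}

This proves part~(a). The algorithm only compares weights and adds integers to them, so it also accepts real weights.

\section{Computing all eccentricities in time $O(d^{2/3}n\log n)$} \label{sec:counting}

Algorithm~\ref{algo:main} may spend time $\Theta(dn)$ to remove only $n/2$ edges. To do better, we recurse on the boundaries of a subset $S\subseteq B$ only. The value $\back_S(u)$ then misses some vertices $v$. For a good choice of $S$, these vertices have a small \textit{gap}
\[
s(u,v)=|(B\cap\sigma(u))\setminus\sigma(v)|.
\]
Section~\ref{subsec:near} handles small gaps by counting, and Section~\ref{subsec:second} describes the algorithm.

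\subsection{Counting farthest vertices} \label{subsec:near}

The next lemma combines the factorization of meet matrices~\cite{Li69} with fast M\"obius inversion along the edges of a Hasse diagram~\cite{BjHuKaKoNePa16,KaKoWe16}. We include the short proof.

\begin{lemma}[Sums over meets]
Let $R$ be a commutative ring and $c,\phi:V\to R$. The values
\[
F(u)=\sum_{v\in V}c(v)\,\phi(u\wedge v),\qquad u\in V,
\]
can be computed with $O(m)$ additions and subtractions and $n$ multiplications in $R$.
\label{le:meets}
\end{lemma}
\begin{proof}
Write $z\le u$ for $\sigma(z)\subseteq\sigma(u)$. Given $f:V\to R$, go through the classes in increasing order and, for each edge $z\to z'$ of the current class, add $f(z)$ to $f(z')$. The order within a class is irrelevant, since it is a matching.

The initial value at $z$ is added to the value at $u$ once for each directed path from $z$ to $u$ with increasing classes. Such a path requires $z\le u$. In that case there is exactly one, because adding the classes of $\sigma(u)\setminus\sigma(z)$ in increasing order always produces ideals contained in $\sigma(u)$. So $m$ additions compute $(\zeta f)(u)=\sum_{z\le u}f(z)$.

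Undoing these additions in reverse order computes $\zeta^{-1}$. Performing them in reverse order and in the opposite direction computes the transpose $(\zeta^{T}f)(z)=\sum_{v\ge z}f(v)$. With $\mu=\zeta^{-1}\phi$, we have
\[
\sum_{z\le u}\mu(z)\,(\zeta^{T}c)(z)=\sum_{v\in V}c(v)\sum_{z\le u\wedge v}\mu(z)=F(u).
\]
Thus $F$ is obtained by applying $\zeta$ to the pointwise product of $\mu$ and $\zeta^{T}c$.
\end{proof}

A minimum can be read as the lowest exponent of a sum of monomials, an idea going back to Yuval~\cite{Yu76}. Applied directly to $\lambda(u,v)$, this would need polynomials whose degree is of the order of the diameter. We reduce the degree by grouping the vertices into bands.

Let $\rho(u)=|B\cap\sigma(u)|$, so that $s(u,v)=\rho(u)-\rho(u\wedge v)$. Fix integers $L\ge1$ and $0\le h<L$, and put
\[
\tau(u)=L\left\lfloor\frac{\rho(u)+h}{L}\right\rfloor-h .
\]
Then $0\le\rho(u)-\tau(u)<L$ and $\tau(u\wedge v)\le\tau(u)$.

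\begin{definition}[Close pairs]
The pair $(u,v)$ is \emph{$h$-close} if $\tau(u\wedge v)=\tau(u)$. Equivalently, none of the $s(u,v)$ integers $\rho(u\wedge v)+1,\ldots,\rho(u)$ is congruent to $-h$ modulo $L$.
\label{def:close}
\end{definition}

\begin{theorem}
We can compute values $\near_h(u)\le\ecc_\omega(u)$, for all $u\in V$, with either of the following guarantees. If $u$ has a farthest vertex $v$ such that $(u,v)$ is $h$-close, then $\near_h(u)=\ecc_\omega(u)$
\begin{enumerate}
\item[(i)] always, in deterministic time $O(Lm+L^2n)$;
\item[(ii)] with probability $\frac12$, in time $O((m+Ln)\lceil L/w\rceil)$.
\end{enumerate}
\label{th:near}
\end{theorem}
\begin{proof}
For~(i), let $K=\mathbb{Z}/2^w\mathbb{Z}$ and $\xi_v=1$ for all $v$. For~(ii), let $K=\mathbb{F}_2$ and let the $\xi_v$ be independent uniform bits. Apply Lemma~\ref{le:meets} in the ring $R=K[y]/(y^{2L})$ to
\[
c(v)=\xi_v\,y^{\delta(v)}\qquad\text{and}\qquad\phi(t)=y^{2|\sigma(t)|-2\tau(t)}.
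\]
The exponents are nonnegative, since $|\sigma(t)|\ge\rho(t)\ge\tau(t)$. We obtain
\[
F(u)=\sum_{v\in V}\xi_v\,y^{\lambda(u,v)-2\tau(u\wedge v)}.
\]
Let $e(u)$ be the lowest exponent with a nonzero coefficient in $F(u)$, or $+\infty$ if $F(u)=0$. We return
\[
\near_h(u)=|\sigma(u)|+W(b)-2\tau(u)-e(u).
\]

Let $e^*(u)=\min_v\lambda(u,v)-2\tau(u)$. By~\eqref{eq:lambda}, replacing $e(u)$ by $e^*(u)$ in this formula gives $\ecc_\omega(u)$. As $\tau(u\wedge v)\le\tau(u)$, every exponent in the sum $F(u)$ is at least $e^*(u)$. Hence $\near_h(u)\le\ecc_\omega(u)$.

The exponent of $v$ equals $e^*(u)$ exactly when $v$ is farthest for $u$ and $(u,v)$ is $h$-close. Suppose that the set $A$ of these vertices is nonempty. Their terms survive the truncation, because
\[
e^*(u)\le\lambda(u,b)-2\tau(u)=2\rho(u)-2\tau(u)<2L.
\]
The coefficient of $y^{e^*(u)}$ is $\sum_{v\in A}\xi_v$. In case~(i) it is nonzero, since $1\le|A|\le n<2^w$. In case~(ii) it is a uniform bit.

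In case~(i), an addition in $R$ costs $O(L)$ and a multiplication costs $O(L^2)$. In case~(ii), an element of $R$ is packed in $O(\lceil L/w\rceil)$ words. An addition is then a bitwise exclusive or, and a multiplication consists of $O(L)$ shifts and additions. Finding $e(u)$ costs $O(L)$ in both cases.
\end{proof}

\subsection{The algorithm} \label{subsec:second}

Let $d$ be the dimension of the input graph. Throughout the recursion, we use the parameters
\[
r=\lceil d^{2/3}\rceil+1,\qquad J=\lceil 4d/r\rceil=O(d^{1/3}),\qquad L=2J^2=O(d^{2/3}).
\]
A call consists of two phases.

\textbf{First phase: balanced classes.} A class is \textit{balanced} in a piece $P$ if each of its halfspaces contains at least $|P|/r$ vertices of $P$. As long as some piece has a balanced class, we cut it along this class.

For $i\in\cE(P)$, the number $|P\cap H_i''|$ is the total size of the subtrees of $T_P$ hanging below the edges with label $i$. So testing a piece takes time $O(|P|)$. Each cut multiplies the size of the piece of a vertex by at most $1-1/r$, so a vertex takes part in $O(r\log n)$ cuts. By Corollary~\ref{co:cut}, this phase takes time $O(d+r\log n)$ per vertex.

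\textbf{Second phase: no balanced class.} We treat each final piece as an instance of its own, say with $N$ vertices, and take a median vertex as its basepoint. Every class has a halfspace with fewer than $N/r\le N/2$ vertices. By Lemma~\ref{le:linear}, $|H_i''|<N/r$ for all $i$.

We compute $b$, $B$ and the chains $C_1,\ldots,C_k$. Let $f_c$ be the first class of $C_c$. Then
\begin{equation}
\sum_{c=1}^k|H''_{f_c}|\le\frac{dN}{r}\le\frac{JN}{4}.
\label{eq:first}
\end{equation}
A vertex is \textit{deep} if it lies in more than $J$ of the halfspaces $H''_{f_c}$. By~\eqref{eq:first}, at most $N/4$ vertices are deep. We perform three steps.
\begin{enumerate}
\item On a copy of the instance, cut along $\set{f_1},\ldots,\set{f_k}$ in turn. In each resulting piece, either all vertices are deep or none is. Solve the deep pieces recursively. This gives the eccentricities of the deep vertices.
\item The boundaries of the classes of $C_c$ are disjoint subsets of $H''_{f_c}$, so $\sum_{i\in B}|E_i|\le JN/4$. Group the classes of $B$ by their position in their chain modulo $J$, and let $S$ be a group with the fewest edges among these $J$ groups, as in Baker's shifting technique~\cite{Ba94}. Then $\sum_{i\in S}|E_i|\le N/4$. Compute $\back_S$ by solving the boundary instances recursively.
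\item Apply Theorem~\ref{th:near}(i) with $h=0$ and with $h=J^2$. For every vertex $u$ that is not deep, return $\max\set{\back_S(u),\near_0(u),\near_{J^2}(u)}$.
\end{enumerate}

\begin{theorem}
This algorithm computes all eccentricities of an instance in time $O(d^{2/3}n\log n)$.
\label{th:second}
\end{theorem}
\begin{proof}
By Corollary~\ref{co:cut}, we only have to check the value returned in Step~3. It is at most $\ecc_\omega(u)$. Let $v$ be farthest for $u$. If $S\cap\sigma(u)\not\subseteq\sigma(v)$, then $\back_S(u)=\ecc_\omega(u)$.

Otherwise, $\sigma(u)\setminus\sigma(v)$ avoids $S$. Its intersection with a chain $C_c$ is the difference of two initial segments of $C_c$. So it consists of consecutive classes of $C_c$, and there are at most $J-1$ of them. The intersection is empty unless $u\in H''_{f_c}$. As $u$ is not deep, we get $s(u,v)\le J(J-1)<J^2$. The integers $\rho(u\wedge v)+1,\ldots,\rho(u)$ then include at most one multiple of $J^2$. Hence $(u,v)$ is $0$-close or $J^2$-close, and Theorem~\ref{th:near} gives the exact value.

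Outside their recursive calls, Steps~1 and~2 take time $O(dN)$. Step~3 takes time $O(LdN+L^2N)=O(d^{5/3}N)$. Since $d\le\log_2 n$, the two phases together cost $O(d^{2/3}\log n)$ per vertex. The recursive calls of a piece have at most $N/4+N/4$ vertices in total. So the number of vertices halves at each level of the recursion, and the bound follows.
\end{proof}

This proves part~(b).

\section{Computing the diameter in time $O(dn)$} \label{sec:diameter}

For the diameter, a single pair of vertices has to be found. We can then choose $S$ and $h$ at random. A large gap is likely to meet $S$, and a small gap is likely to make the pair close. The threshold between the two cases is $O(d)$, so the polynomials fit in a few words.

Let $d$ be the dimension of the input graph, let $D$ be the smallest power of two with $D\ge d$, and let $\pi=1/(8D)$. Algorithm~\ref{algo:random} is first called with $\ell=0$. By Lemma~\ref{le:boundary}, its recursion has depth at most $d$.

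\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{an instance $(G,\omega)$ and the depth $\ell$ of the call}
\KwOut{a lower bound on $\ecc_\omega(u)$ for every vertex $u$}
If $G$ has a single vertex, return its weight\;
Choose any basepoint. Compute the $\Theta$-classes, $b$ and $B$\;
Put each class of $B$ in $S$ independently with probability $\pi$\;
Build the boundary instances of Lemma~\ref{le:boundary} and treat them recursively, at depth $\ell+1$\;
Set $L=2^{\ell+2}/\pi$, draw $h$ uniformly in $\set{0,\ldots,L-1}$, and compute $\near_h$ by Theorem~\ref{th:near}(ii)\;
For every $u$, return the maximum of $\near_h(u)$ and of the values $p+x_{i,z}$, where $(i,z,p)$ ranges over the list of $u$ and $x_{i,z}$ is the value returned for $z$ in $(G_i,\omega_i)$\;
\caption{The randomized computation of eccentricities}
\label{algo:random}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{algo:random} runs in expected time $O(dn)$. For every vertex $u$, the value returned is at most $\ecc_\omega(u)$, and equals it with probability at least $\frac14$.
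\label{th:random}
\end{theorem}
\begin{proof}
The values are lower bounds, by induction from Lemma~\ref{le:boundary} and Theorem~\ref{th:near}.

We prove, by induction on the dimension of the instance, that a call at depth $\ell$ errs at a given vertex $u$ with probability at most $\frac12+2^{-\ell-2}$. Fix a vertex $v$ farthest for $u$, and let $s=s(u,v)$. The choice of $S$ and $h$ leads to one of three cases.
\begin{itemize}
\item The set $S$ meets $\sigma(u)\setminus\sigma(v)$. Then $\ecc_\omega(u)=\back_S(u)=p+\ecc_{\omega_i}(z)$ for some triple $(i,z,p)$ determined by $S$. An error at $u$ requires an error of the recursive call at $z$. This has conditional probability at most $\frac12+2^{-\ell-3}$.
\item The set $S$ avoids $\sigma(u)\setminus\sigma(v)$, and $(u,v)$ is $h$-close. By Theorem~\ref{th:near}, an error has conditional probability at most $\frac12$.
\item The set $S$ avoids $\sigma(u)\setminus\sigma(v)$, and $(u,v)$ is not $h$-close. These two events are independent. By Definition~\ref{def:close}, this case has probability at most
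\[
(1-\pi)^s\cdot\frac{s}{L}\le\frac{\pi s\,e^{-\pi s}}{\pi L}\le\frac{1}{2\pi L}=2^{-\ell-3}.
\]
\end{itemize}
The error probability is therefore at most $\frac12+2^{-\ell-3}+2^{-\ell-3}$, as claimed. For $\ell=0$, this is $\frac34$.

Now consider a call at depth $\ell$ on a graph with $N$ vertices. The classes of $B$ contain at most $dN$ edges, so its boundary instances have at most $\pi dN\le N/8$ vertices in expectation. Hence the calls at depth $\ell$ have at most $8^{-\ell}n$ vertices in expectation. Since $L=O(2^\ell d)$ and $d\le w$, Theorem~\ref{th:near}(ii) takes time $O(4^\ell dN)$. The other steps take expected time $O(dN)$. The total expected time is $O(\sum_{\ell\ge 0}4^\ell8^{-\ell}dn)=O(dn)$.
\end{proof}

\begin{corollary}
For $0<\varepsilon\le\frac12$, we can compute in worst-case time $O(dn\log\frac1\varepsilon)$ a lower bound on every eccentricity, each of which is exact with probability at least $1-\varepsilon$. For $\omega=0$, the largest of them is the diameter with probability at least $1-\varepsilon$.
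\end{corollary}
\begin{proof}
Stop Algorithm~\ref{algo:random} and return $-\infty$ everywhere if it exceeds eight times the bound on its expected running time. By Markov's inequality, each value is still exact with probability at least $\frac14-\frac18=\frac18$. Perform $\lceil8\ln\frac1\varepsilon\rceil$ independent runs and keep the largest value at each vertex. The second claim follows by considering one fixed vertex of maximum eccentricity.
\end{proof}

This proves part~(c). When the diameter is found, a BFS from a vertex with the largest value yields a diametral pair.

\section{Conclusion} \label{sec:conclusion}

All eccentricities of a median graph can be computed deterministically in time
\[
O\bigl(\min\{d^2n,\ d^{2/3}n\log n\}\bigr),
\]
and its diameter in randomized time $O(dn)$. The natural goal, a deterministic algorithm for all eccentricities in time $O(m)$, remains open. Two obstacles separate our methods from it.

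The first is that Algorithm~\ref{algo:random} gives each vertex only a constant probability of success. Making all values exact at once by repetition costs a factor $\log n$, and we do not know how to detect the wrong ones more cheaply. This is why part~(c) does not cover the radius.

The second is that we sweep each of the $d$ chains over the whole vertex set. This costs $\Theta(dn)$ even when the average degree is much smaller than $d$. A way of sweeping all the chains together in time $O(m)$ would be the main step towards a randomized linear-time algorithm for the diameter of every median graph.

\begin{thebibliography}{99}

\bibitem{ArOwSu12}
F.~Ardila, M.~Owen, and S.~Sullivant.
\newblock Geodesics in {CAT(0)} cubical complexes.
\newblock {\em Adv. Appl. Math.}, 48(1):142--163, 2012.

\bibitem{Ba94}
B.~S. Baker.
\newblock Approximation algorithms for {NP}-complete problems on planar graphs.
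\newblock {\em J. ACM}, 41(1):153--180, 1994.

\bibitem{BaBa84}
H.~Bandelt and J.~Barth\'elemy.
\newblock Medians in median graphs.
\newblock {\em Discret. Appl. Math.}, 8(2):131--142, 1984.

\bibitem{BaCh08}
H.~Bandelt and V.~Chepoi.
\newblock Metric graph theory and geometry: a survey.
\newblock {\em Contemp. Math.}, 453:49--86, 2008.

\bibitem{BaCo93}
J.~Barth\'elemy and J.~Constantin.
\newblock Median graphs, parallelism and posets.
\newblock {\em Discret. Math.}, 111(1-3):49--63, 1993.

\bibitem{BeChChVa20}
L.~B\'en\'eteau, J.~Chalopin, V.~Chepoi, and Y.~Vax\`es.
\newblock Medians in median graphs and their cube complexes in linear time.
\newblock In {\em Proc. of ICALP}, pages 10:1--10:17, 2020. arXiv:1907.10398.

\bibitem{BeDuHa24}
P.~Berg\'e, G.~Ducoffe, and M.~Habib.
\newblock Subquadratic-time algorithm for the diameter and all eccentricities on median graphs.
\newblock {\em Theory Comput. Syst.}, 68(1):144--193, 2024. arXiv:2110.02709.

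\bibitem{BeDuHa25}
P.~Berg\'e, G.~Ducoffe, and M.~Habib.
\newblock Quasilinear-time eccentricities computation, and more, on median graphs.
\newblock In {\em Proc. of SODA}, 2025. arXiv:2410.10235.

\bibitem{BeHa21}
P.~Berg\'e and M.~Habib.
\newblock Diameter, radius and all eccentricities in linear time for constant-dimension median graphs.
\newblock arXiv:2105.12150, 2021.

\bibitem{BjHuKaKoNePa16}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, J.~Nederlof, and P.~Parviainen.
\newblock Fast zeta transforms for lattices with few irreducibles.
\newblock {\em ACM Trans. Algorithms}, 12(1), 2016.

\bibitem{Ch00}
V.~Chepoi.
\newblock Graphs of some {CAT(0)} complexes.
\newblock {\em Adv. Appl. Math.}, 24(2):125--179, 2000.

\bibitem{ChDrVa02}
V.~Chepoi, F.~F. Dragan, and Y.~Vax\`es.
\newblock Center and diameter problems in plane triangulations and quadrangulations.
\newblock In {\em Proc. of SODA}, pages 346--355, 2002.

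\bibitem{ChLaRa19}
V.~Chepoi, A.~Labourel, and S.~Ratel.
\newblock Distance labeling schemes for cube-free median graphs.
\newblock In {\em Proc. of MFCS}, pages 15:1--15:14, 2019.

\bibitem{Di50}
R.~P. Dilworth.
\newblock A decomposition theorem for partially ordered sets.
\newblock {\em Ann. of Math.}, 51(1):161--166, 1950.

\bibitem{Fu56}
D.~R. Fulkerson.
\newblock Note on {D}ilworth's decomposition theorem for partially ordered sets.
\newblock {\em Proc. Amer. Math. Soc.}, 7(4):701--702, 1956.

\bibitem{Ha73}
G.~Handler.
\newblock Minimax location of a facility in an undirected tree graph.
\newblock {\em Transp. Sci.}, 7:287--293, 1973.

\bibitem{KaKoWe16}
P.~Kaski, J.~Kohonen, and T.~Westerb\"ack.
\newblock Fast {M}\"obius inversion in semimodular lattices and {U}-labelable posets.
\newblock arXiv:1603.03889, 2016.

\bibitem{Li69}
B.~Lindstr\"om.
\newblock Determinants on semilattices.
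\newblock {\em Proc. Amer. Math. Soc.}, 20:207--208, 1969.

\bibitem{Mu80}
H.~M. Mulder.
\newblock {\em The Interval Function of a Graph}.
\newblock Mathematical Centre Tracts, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{RoWi13}
L.~Roditty and V.~V. Williams.
\newblock Fast approximation algorithms for the diameter and radius of sparse graphs.
\newblock In {\em Proc. of STOC}, pages 515--524, 2013.

\bibitem{Yu76}
G.~Yuval.
\newblock An algorithm for finding all shortest paths using $N^{2.81}$ infinite-precision multiplications.
\newblock {\em Inf. Process. Lett.}, 4(6):155--156, 1976.

\end{thebibliography}

\end{document}
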